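\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\bl}{{\boldsymbol{\lambda}}}
\newcommand{\bn}{{\boldsymbol{\nu}}}
\newcommand{\arr}[3]{#1\xrightarrow{#2}#3}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\pr}{Pr}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{ex}[theorem]{Example}

\title{A Short Proof that Moments of Colored Permutation Statistics\\
Agree on Conjugacy Classes without Short Cycles}
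\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Campion Loth, Levet, Liu, Sundaram, and Yin showed that a statistic of degree at most $m$ on $\Sym_{n,r}=\Z_r\wr\Sym_n$ has the same $k$th moment on every conjugacy class whose cycles are all longer than $mk$. We derive this theorem from a single linear identity, obtained by summing over the image of one point. The proof stays inside one group, computes no nontrivial probability, and needs no separate argument for colors. We also give short proofs of the two companion theorems of those authors: polynomiality of moments for order-invariant extensions, and a central limit theorem for descents on conjugacy classes of the hyperoctahedral group.
\end{abstract}

\section{Introduction}

A \emph{colored permutation statistic} is a real-valued function on the wreath product $\Sym_{n,r}=\Z_r\wr\Sym_n$. Evaluating it at a uniformly random element of a conjugacy class $C_\bl$ gives a random variable, and we write $\E_\bl$ for the corresponding expectation. A statistic has \emph{degree at most $m$} if it is a linear combination of indicators of events that each prescribe at most $m$ values of the colored permutation. For instance, descents and inversions have degree at most $2$.

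Fulman \cite{Fulman} found that the $k$th moment of descents in $\Sym_n$ cannot distinguish between classes whose cycles are all longer than $2k$. This was extended to arbitrary statistics of bounded degree on $\Sym_n$ in \cite{HR22,CLLSSY}, and then to $\Sym_{n,r}$ by Campion Loth, Levet, Liu, Sundaram, and Yin \cite{CLLSY}.

\medskip\noindent\textbf{Main Results.}
Our main contribution is a new proof of the principal theorem of \cite{CLLSY}.

\begin{theorem}[{\cite[Theorem~1.1]{CLLSY}}]\label{thm:main}
Let $X$ be a statistic of degree at most $m$ on $\Sym_{n,r}$, and let $k\ge1$. If neither $C_\bl$ nor $C_\bn$ has a cycle of length at most $mk$, then $\E_\bl[X^k]=\E_\bn[X^k]$.
\end{theorem}

The idea is as follows. Draw a set of prescribed values as arrows, and suppose that two such classes give it different probabilities, with as few vertices involved as possible. The arrows form paths. Detach the head of the last arrow of a path, and sum over all places where it could land. The total has the same probability in both classes, as does each term in which the head lands on a vertex still in use, because these events involve fewer vertices. The remaining terms are all conjugate to the original event, which gives a contradiction. Lemma~\ref{lem:key} is this argument written out.

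For completeness, we also prove the other two headline results of \cite{CLLSY}. The first concerns order-invariant extensions (Definition~\ref{def:extension}), which count occurrences of a fixed list of patterns.

\begin{theorem}[{\cite[Theorem~1.2]{CLLSY}}]\label{thm:poly}
Fix $r,k\ge1$, and let $(X_n)_{n\ge1}$ be an $r$-colored order-invariant extension of size $m$. There is a polynomial $p$ of degree at most $mk$ such that $\E_\bl[X_n^k]=p(n)$ whenever $n\ge1$ and $C_\bl\subseteq\Sym_{n,r}$ has no cycle of length at most $mk$.
\end{theorem}

The second concerns the Coxeter descent statistic $\des_B$ on $B_n\cong\Sym_{n,2}$.

\begin{theorem}[{\cite[Theorem~1.3]{CLLSY}}]\label{thm:clt}
Choose a conjugacy class $C_{\lambda_n,\mu_n}$ of $B_n$ for each $n$, in such a way that the number of cycles of any fixed length tends to $0$. Let $X_n$ be the value of $\des_B$ at a uniformly random element of $C_{\lambda_n,\mu_n}$. Then $\E[X_n]=n/2$ and $\operatorname{Var}(X_n)=(n+1)/12$ for all large $n$, and $(X_n-n/2)/\sqrt{(n+1)/12}$ tends in distribution to $N(0,1)$.
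\end{theorem}

\noindent\textbf{Related Work.}
The language of partial permutations and the reduction from moments to indicators come from \cite{HR22,CLLSSY,CLLSY}. The work lies in the mean of an indicator, and this is the step that we replace. In \cite[Lemmas~3.10 and~3.11]{CLLSY}, which build on \cite{CLLSSY}, the mean is computed in two stages. The first conditions on the length and color of a cycle, contracts an arrow, and applies induction to a new class in a smaller group. The second handles colors through an action of $\Z_r^m$. Our proof needs neither stage.

For $r=1$, Hamaker and Rhoades \cite{HR22} used characters to describe these means on all classes, as polynomials of controlled degree in $n$ and the short cycle counts, up to a normalizing factor. They later gave an elementary proof, which they credit to a referee \cite[Section~3]{HR25}. It counts maps of a graph into a permutation, analyzes in three cases how paths and cycles merge when vertices are identified, and applies M\"obius inversion in the partition lattice. Our argument uses no auxiliary maps, merging, or inversion. It also shows for every $r$ that only the short cycle counts matter (Proposition~\ref{prop:short}), although we do not pursue their degree bounds.

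The symmetry of unused labels under conjugation is a standard tool. It gives the base case in \cite[Lemma~3.10]{CLLSY}, and Kammoun and Ma\"ida \cite{KM} use it to estimate similar probabilities. The point here is that this symmetry alone determines the probabilities exactly, once the induction is on vertices rather than arrows. Such an induction is in the spirit of the triangular relations among subgraph counts in graph reconstruction \cite{Kocay}. In that subject, Spinoza and West \cite{SW} proved an undirected relative of Theorem~\ref{thm:main}, extending a problem of Stanley, by a longer argument that changes two components at a time.

We claim less novelty for the companion proofs. For Theorem~\ref{thm:poly} we use the count by supports from \cite{CLLSY}, but apply it directly to $k$-tuples, so that no algebra of extensions is needed. For Theorem~\ref{thm:clt}, the proof in \cite{CLLSY} expands a generating function of Reiner \cite{Reiner}. We instead conjugate by a parabolic subgroup, following Fulman's combinatorial proof for $\Sym_n$ \cite{Fulman}. Liu and Yin \cite{LY} extended Fulman's method to a different descent statistic on $\Sym_{n,r}$, and note that their results do not cover $\des_B$. We find the required conjugate by sorting itineraries, a device taken from the bijection of Gessel and Reutenauer \cite{GR}.

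\medskip\noindent\textbf{Outline of Paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:moments} proves Theorems~\ref{thm:main} and~\ref{thm:poly}, with no appeal to outside results. Section~\ref{sec:clt} proves Theorem~\ref{thm:clt} and can be read independently of Section~\ref{sec:moments}. Section~\ref{sec:conclusion} contains an extension and a question.

\section{Preliminaries}\label{sec:prelim}

\subsection{Colored permutation groups}

Write $[n]=\{1,\dots,n\}$, and write $i^c$ for the pair $(i,c)\in[n]\times\Z_r$.

\begin{definition}
The group $\Sym_{n,r}$ consists of the bijections $g$ of $[n]\times\Z_r$ such that $g(i^0)=j^c$ implies $g(i^a)=j^{a+c}$ for all $a\in\Z_r$. We record the equation $g(i^0)=j^c$ as an \emph{arrow} $\arr{i}{c}{j}$, with \emph{tail} $i$, \emph{head} $j$, and \emph{color} $c$, and we identify $g$ with its set of $n$ arrows.
\end{definition}

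The arrows of $g$ form disjoint directed cycles covering $[n]$. The \emph{length} of a cycle is its number of arrows, and its \emph{color} is the sum of their colors. The \emph{cycle type} of $g$ is the tuple $\bl=(\lambda^c)_{c\in\Z_r}$, where the partition $\lambda^c$ lists the lengths of the cycles of color $c$. The elements of type $\bl$ form one conjugacy class $C_\bl$ \cite[Theorem~4.2.8]{JK}. Except in Proposition~\ref{prop:short}, we use this fact only to name the classes.

\subsection{Hyperoctahedral groups}

We view $B_n$ as the group of bijections $\omega$ of $\{-n,\dots,0,\dots,n\}$ with $\omega(-x)=-\omega(x)$. Writing $i$ for $i^0$ and $-i$ for $i^1$ identifies it with $\Sym_{n,2}$. Its classes are denoted $C_{\lambda,\mu}$, with uniform probability $\pr_{\lambda,\mu}$. For $x\ne0$, the length of the cycle through $|x|$ is the number of distinct values of $|\omega^t(x)|$ with $t\ge0$. Finally,
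\[
\des_B(\omega)=|\{i\in\{0,\dots,n-1\}:\omega(i)>\omega(i+1)\}|.
\]

\section{Partial colored permutations and moments}\label{sec:moments}

\subsection{Indicators and degree}

\begin{definition}
Let $K$ be a set of arrows on $[n]$. Its \emph{size} is $|K|$, and its \emph{support} $\supp K\subseteq[n]$ is the set of its heads and tails. We call $K$ a \emph{partial colored permutation} if no two of its arrows share a head and no two share a tail. The statistic $I_K$ equals $1$ at $g$ if $K\subseteq g$, and $0$ otherwise. A statistic has \emph{degree at most $m$} if it is a real linear combination of the $I_K$ with $|K|\le m$.
\end{definition}

If $K$ is not a partial colored permutation, then $I_K=0$, so this notion of degree is the one in \cite{CLLSY}. Allowing all sets of arrows lets us write
\begin{equation}\label{eq:product}
I_KI_L=I_{K\cup L}
\end{equation}
without exceptions. A partial colored permutation is a vertex-disjoint union of directed paths and cycles, where a loop is a cycle of length $1$. It is \emph{acyclic} if it has only paths.

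\subsection{Classes without short cycles}

\begin{lemma}\label{lem:key}
If neither $C_\bl$ nor $C_\bn$ has a cycle of length at most $d$, then
\[
\delta(K):=\E_\bl[I_K]-\E_\bn[I_K]
\]
vanishes for every set $K$ of at most $d$ arrows.
\end{lemma}

\begin{proof}
We use induction on $|\supp K|$. If $K$ is empty, both means are $1$. If $K$ contains a cycle or is not a partial colored permutation, both means are $0$.

Otherwise, let $\arr{i}{c}{j}$ be the last arrow of a path of $K$, and let $L$ be the set of the other arrows. The set $S=(\supp K)\setminus\{j\}$ contains $i$ and $\supp L$. Every colored permutation has exactly one arrow with tail $i$, so
\begin{equation}\label{eq:key}
\delta(L)=\sum_{y\in[n]}\,\sum_{b\in\Z_r}\delta\bigl(L\cup\{\arr{i}{b}{y}\}\bigr).
\end{equation}
The left side and the terms with $y\in S$ vanish by induction, since their supports lie in $S$.

For $y\notin S$, choose $h\in\Sym_{n,r}$ that fixes $S\times\Z_r$ pointwise and sends $j^c$ to $y^b$. Then $g$ contains $K$ if and only if $hgh^{-1}$ contains $L\cup\{\arr{i}{b}{y}\}$. Conjugation by $h$ permutes each class, so this term equals $\delta(K)$. Thus \eqref{eq:key} reads $0=r(n-|S|)\,\delta(K)$, and $|S|<n$ because $j\notin S$.
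\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:product}, $X^k$ is a linear combination of indicators $I_K$ with $|K|\le mk$. Apply Lemma~\ref{lem:key} with $d=mk$.
\end{proof}

This completes the proof of the main theorem. We illustrate the inductive step and then record two by-products.

\begin{ex}
Take $r=1$, $d=2$, and $K=\{1\to2,\ 3\to4\}$, and detach the head of $3\to4$. The choice $y=2$ repeats a head, and $y=3$ creates a loop. Hence \eqref{eq:key} becomes
\[
\delta(\{1\to2\})=\delta(\{3\to1,\ 1\to2\})+(n-3)\,\delta(K).
\]
The first set on the right has as many arrows as $K$ but fewer vertices. This is why the induction is on the support.
\end{ex}

The explicit formula from which \cite{CLLSY} deduces Theorem~\ref{thm:main} can now be read off from the most convenient classes.

\begin{corollary}[cf.\ {\cite[Lemma~3.11]{CLLSY}}]\label{cor:formula}
Let $K$ be an acyclic partial colored permutation of size $t$. If $C_\bl$ has no cycle of length at most $t$, then
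\[
\E_\bl[I_K]=\frac{1}{r^t(n-1)(n-2)\cdots(n-t)}.
\]
\end{corollary}

\begin{proof}
The hypothesis forces $n>t$. The $r^n(n-1)!$ colored permutations with a single cycle form a union of classes, so by Lemma~\ref{lem:key} we may average over them instead. Counting isolated vertices, $K$ divides $[n]$ into $n-t$ paths. To complete $K$ to a single cycle, we order these paths cyclically and color the $n-t$ new arrows. There are $(n-t-1)!\,r^{n-t}$ ways to do so.
\end{proof}

The induction also applies when short cycles are present. For $r=1$, the next statement appears in \cite{HR22,HR25}.

\begin{proposition}\label{prop:short}
Let $X$ have degree at most $m$ on $\Sym_{n,r}$. Then $\E_\bl[X^k]$ depends on $\bl$ only through the numbers $m_\ell(\lambda^c)$ of cycles of length $\ell$ and color $c$, for $\ell\le mk$ and $c\in\Z_r$.
\end{proposition}

\begin{proof}
Repeat the proof of Lemma~\ref{lem:key}, with $d=mk$, for two classes on which these numbers agree. The inductive step works for any partial colored permutation with a path component. It remains to treat one that consists of cycles only, say $a_{\ell,c}$ of length $\ell$ and color $c$. Call it $K$, and let $\mathcal O$ be the set of all partial colored permutations on $[n]$ of this description.

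After a relabeling, any two members of $\mathcal O$ are colored permutations of the same set with the same cycle type. They are therefore conjugate, and their indicators have the same mean on $C_\bl$. Counting the members of $\mathcal O$ contained in an element of $C_\bl$ gives
\[
|\mathcal O|\,\E_\bl[I_K]=\prod_{\ell\le d}\,\prod_{c\in\Z_r}\binom{m_\ell(\lambda^c)}{a_{\ell,c}},
\]
so $\delta(K)=0$. Now expand $X^k$ as before.
\end{proof}

\subsection{Order-invariant extensions}

The \emph{standardization} of a set of arrows with support of size $s$ is obtained by relabeling the support as $[s]$, preserving order and colors.

\begin{definition}\label{def:extension}
Let $\mathcal C$ be a set of partial colored permutations of size $m$ on $[n_0]$. It is \emph{order-invariant} if membership in $\mathcal C$ depends only on the standardization. In that case, let $\mathcal C_n$ be the set of partial colored permutations on $[n]$ whose standardizations lie in $\mathcal C$. The statistics $X_n=\sum_{K\in\mathcal C_n}I_K$ on $\Sym_{n,r}$ form an \emph{$r$-colored order-invariant extension of size $m$}.
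\end{definition}

\begin{remark}
In \cite{CLLSY}, the set $\mathcal C_n$ is obtained by keeping the members of $\mathcal C$ supported in $[n]$ when $n\le n_0$, and by applying all increasing maps $[n_0]\to[n]$ when $n\ge n_0$. This gives the same set. Indeed, increasing maps preserve standardizations, and for $n\ge n_0$ every subset of $[n]$ with at most $n_0$ elements lies in the image of such a map.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
If $m=0$, then $X_n$ is a constant independent of $n$, so assume $m\ge1$. By \eqref{eq:product},
\[
X_n^k=\sum_{K_1,\dots,K_k\in\mathcal C_n}I_{K_1\cup\dots\cup K_k}.
\]
A term vanishes on $C_\bl$ unless the union is an acyclic partial colored permutation. Such a union has some size $t\le mk$ and consists of between $1$ and $t$ paths, so its support has size $s$ with $t+1\le s\le2t$.

Let $N_{s,t}$ count the $k$-tuples from $\mathcal C_s$ whose union is an acyclic partial colored permutation with size $t$ and support $[s]$. By standardization, every $s$-element subset of $[n]$ is the support of exactly $N_{s,t}$ such tuples from $\mathcal C_n$. The hypothesis on $C_\bl$ forces $n>mk$, and Corollary~\ref{cor:formula} gives
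\[
\E_\bl[X_n^k]
=\sum_{t=1}^{mk}\sum_{s=t+1}^{2t}\frac{N_{s,t}\binom ns}{r^t(n-1)\cdots(n-t)}
=\sum_{t=1}^{mk}\sum_{s=t+1}^{2t}\frac{N_{s,t}}{r^t\,s!}\;n\prod_{q=t+1}^{s-1}(n-q).
\]
Each summand on the right is a polynomial in $n$ of degree at most $s-t\le t\le mk$.
\end{proof}

\section{Descents in $B_n$ and the central limit theorem}\label{sec:clt}

We first compare a class with the whole group, and then find the limiting moments on the whole group. For $D\subseteq\{0,\dots,n-1\}$, let
\[
A_D=\{\omega\in B_n:\omega(i)<\omega(i+1)\text{ for all }i\in D\}.
\]

\begin{lemma}\label{lem:ascents}
If $|D|\le k$ and $C_{\lambda,\mu}$ has no cycle of length at most $2k$, then $\pr_{\lambda,\mu}[A_D]=\pr_{B_n}[A_D]$.
\end{lemma}

\begin{proof}
Divide $V=\{-n,\dots,n\}$ into intervals, called \emph{blocks}, by joining $i$ to $i+1$ and $-i$ to $-i-1$ for each $i\in D$. Then $A_D$ consists of the elements that are increasing on every block. Order the blocks from left to right, let $\beta(x)$ be the block of $x$, and let $W\le B_n$ be the subgroup that preserves every block. We claim that
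\begin{enumerate}
\item[(a)] for each $\omega\in B_n$, exactly one $u\in W$ satisfies $\omega u^{-1}\in A_D$, and
\item[(b)] for each $\omega\in C_{\lambda,\mu}$, exactly one $u\in W$ satisfies $u\omega u^{-1}\in A_D$.
\end{enumerate}
Multiplication permutes $B_n$ and conjugation permutes $C_{\lambda,\mu}$, so averaging over $\omega$ will show that both probabilities equal $1/|W|$.

Call a total order $\prec$ on $V$ \emph{admissible} if negation reverses it and $\beta(x)<\beta(y)$ implies $x\prec y$. Setting $x\prec y\iff u(x)<u(y)$ gives a bijection between the elements $u\in W$ and the admissible orders. The condition in (a) says that $x\prec y\iff\omega(x)<\omega(y)$ within each block. This specifies exactly one admissible order, which proves (a).

The condition in (b) says that
\begin{equation}\label{eq:order}
x\prec y\iff\omega(x)\prec\omega(y)\qquad\text{whenever }\beta(x)=\beta(y).
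\end{equation}
Define the \emph{itinerary} of $x$ to be the sequence $(\beta(\omega^t(x)))_{t\ge0}$. Distinct points $x,y$ have distinct itineraries. To see this, assume without loss of generality that $x\ne0$. The numbers $|\omega^t(x)|$ take more than $2k$ values, so one of them lies outside $D\cup(D+1)$. For that $t$, the point $\omega^t(x)$ is alone in its block, and so $\omega^t(y)$ lies in a different block.

Comparing itineraries lexicographically therefore gives a total order on $V$. It satisfies \eqref{eq:order}, and it is admissible because negation commutes with $\omega$ and reverses the order of the blocks. Conversely, let $\prec$ be any admissible order satisfying \eqref{eq:order}. If the itineraries of $x$ and $y$ first differ at $t$, then $t$ applications of \eqref{eq:order} give
\[
x\prec y\iff\omega^t(x)\prec\omega^t(y)\iff\beta(\omega^t(x))<\beta(\omega^t(y)).
\]
So $\prec$ is the lexicographic order, which proves (b).
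\end{proof}

\begin{corollary}\label{cor:descents}
If $C_{\lambda,\mu}$ has no cycle of length at most $2k$, then the first $k$ moments of $\des_B$ on $C_{\lambda,\mu}$ equal those on $B_n$.
\end{corollary}

\begin{proof}
The statistic $n-\des_B$ is the sum of the indicators of $A_{\{0\}},\dots,A_{\{n-1\}}$. Hence any polynomial of degree at most $k$ in $\des_B$ is a linear combination of indicators of sets $A_D$ with $|D|\le k$.
\end{proof}

Asymptotic normality on all of $B_n$ is known \cite{CM}. We need convergence of moments, so we include the standard argument. It uses the following classical facts.
\begin{enumerate}
\item[(P1)] If $(\xi_i)_{i\ge1}$ is bounded, stationary, $1$-dependent, and centered, then $n^{-1/2}\sum_{i=1}^n\xi_i$ tends in distribution to $N(0,\E[\xi_1^2]+2\E[\xi_1\xi_2])$ \cite{HoeffdingRobbins}.
\item[(P2)] A sum $T$ of at most $n$ independent centered variables with values in $[-\frac12,\frac12]$ satisfies $\pr[|T|\ge a]\le2e^{-2a^2/n}$ for $a>0$ \cite{Hoeffding}.
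\item[(P3)] If $Z_n$ tends in distribution to $N(0,1)$ and $\sup_n\E[|Z_n|^k]<\infty$ for every $k$, then every moment of $Z_n$ tends to that of $N(0,1)$. Conversely, convergence of all moments to those of $N(0,1)$ implies convergence in distribution \cite[Sections~25 and~30]{Billingsley}.
\end{enumerate}

\begin{proposition}\label{prop:group}
For $n\ge2$, the statistic $\des_B$ on $B_n$ has mean $n/2$ and variance $(n+1)/12$. Every moment of $Z_n=(\des_B-n/2)/\sqrt{(n+1)/12}$ on $B_n$ tends to the corresponding moment of $N(0,1)$.
\end{proposition}

\begin{proof}
Let $U_0=0$, and let $U_1,U_2,\dots$ be independent and uniform on $(-1,1)$. Replacing the absolute values of $U_1,\dots,U_n$ by their ranks, and keeping the signs, gives a uniform element of $B_n$ with the same descents. So $\des_B-n/2$ is distributed as $T_n=\xi_0+\dots+\xi_{n-1}$, where $\xi_i=\mathbf 1[U_i>U_{i+1}]-\frac12$.

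Each $\xi_i$ has mean $0$ and variance $\frac14$. We have $\E[\xi_0\xi_1]=\frac18-\frac14$ and $\E[\xi_i\xi_{i+1}]=\frac16-\frac14$ for $i\ge1$, while nonadjacent terms are independent. Thus
\[
\operatorname{Var}(T_n)=\frac n4-\frac14-\frac{n-2}6=\frac{n+1}{12}.
\]
Since $\xi_0$ is bounded, (P1) shows that $Z_n$ tends in distribution to $N(0,1)$. The $\xi_i$ with $i$ even are mutually independent, as are those with $i$ odd. Applying (P2) to each family gives $\pr[|T_n|\ge a\sqrt n]\le4e^{-a^2/2}$. So each absolute moment of $Z_n$ is bounded in $n$, and (P3) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Fix $k\ge2$. Cycle counts are integers, so for large $n$ the class $C_{\lambda_n,\mu_n}$ has no cycle of length at most $2k$. By Corollary~\ref{cor:descents}, the first $k$ moments of $(X_n-n/2)/\sqrt{(n+1)/12}$ then equal those of $Z_n$. Proposition~\ref{prop:group} gives the mean, the variance, and the convergence of these moments. As $k$ was arbitrary, (P3) gives convergence in distribution.
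\end{proof}

\section{Conclusion}\label{sec:conclusion}

The proof of Theorem~\ref{thm:main} uses only two properties of a class: it has no short cycles, and it is preserved by the conjugating elements $h$ in Lemma~\ref{lem:key}. This makes the proof easy to transfer. For $p\mid r$, let $G(r,p,n)\le\Sym_{n,r}$ be the subgroup in which the colors of the arrows sum to a multiple of $p$. Analogues for these groups, which include the Coxeter groups of type $D$, are requested in \cite[Section~6]{CLLSY}.

If $n>2mk$, some label lies outside $\supp K$, and we can recolor the arrow of $h$ leaving that label so that $h\in G(r,p,n)$. Hence Theorem~\ref{thm:main} holds for the conjugacy classes of $G(r,p,n)$ whenever $n>2mk$. Some restriction on $n$ is necessary. In the abelian group $G(2,2,2)$, the two elements with a cycle of length $2$ form separate classes, and the indicator of $\arr{1}{0}{2}$ distinguishes them.

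Our proof works by cancellation in \eqref{eq:key}, so it does not directly answer the following question.

\begin{problem}
Let $K$ and $K'$ be acyclic partial colored permutations of size $t$, and suppose $C_\bl$ has no cycle of length at most $t$. Find a simple bijection between the elements of $C_\bl$ containing $K$ and those containing $K'$.
\end{problem}

\begin{thebibliography}{99}

\bibitem{Billingsley}
P.~Billingsley. \emph{Probability and Measure}. Third edition, Wiley, 1995.

\bibitem{CLLSSY}
J.~Campion Loth, M.~Levet, K.~Liu, E.~N.~Stucky, S.~Sundaram, and M.~Yin. Permutation statistics in conjugacy classes of the symmetric group. arXiv:2301.00898, 2023.

\bibitem{CLLSY}
J.~Campion Loth, M.~Levet, K.~Liu, S.~Sundaram, and M.~Yin. Moments of colored permutation statistics on conjugacy classes. arXiv:2305.11800, 2023.

\bibitem{CM}
C.-O.~Chow and T.~Mansour. Asymptotic probability distributions of some permutation statistics for the wreath product $C_r\wr\Sym_n$. \emph{Online J. Anal. Comb.}, 7, 2012.

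\bibitem{Fulman}
J.~Fulman. The distribution of descents in fixed conjugacy classes of the symmetric groups. \emph{J. Combin. Theory Ser. A}, 84:171--180, 1998.

\bibitem{GR}
I.~M.~Gessel and C.~Reutenauer. Counting permutations with given cycle structure and descent set. \emph{J. Combin. Theory Ser. A}, 64:189--215, 1993.

\bibitem{HR22}
Z.~Hamaker and B.~Rhoades. Characters of local and regular permutation statistics. arXiv:2206.06567, 2022.

\bibitem{HR25}
Z.~Hamaker and B.~Rhoades. Moments of permutation statistics by cycle type. arXiv:2503.17556, 2025.

\bibitem{Hoeffding}
W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{HoeffdingRobbins}
W.~Hoeffding and H.~Robbins. The central limit theorem for dependent random variables. \emph{Duke Math. J.}, 15:773--780, 1948.

\bibitem{JK}
G.~James and A.~Kerber. \emph{The Representation Theory of the Symmetric Group}. Addison-Wesley, 1981.

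\bibitem{KM}
M.~S.~Kammoun and M.~Ma\"ida. A product of invariant random permutations has the same small cycle structure as uniform. arXiv:1910.04031, 2019.

\bibitem{Kocay}
W.~L.~Kocay. On reconstructing spanning subgraphs. \emph{Ars Combin.}, 11:301--313, 1981.

\bibitem{LY}
K.~Liu and M.~Yin. Descents and flag major index on conjugacy classes of colored permutation groups without short cycles. arXiv:2503.02990, 2025.

\bibitem{Reiner}
V.~Reiner. Signed permutation statistics and cycle type. \emph{European J. Combin.}, 14:569--579, 1993.

\bibitem{SW}
H.~Spinoza and D.~B.~West. Reconstruction from $k$-decks for graphs with maximum degree 2. arXiv:1609.00284, 2016.

\end{thebibliography}

\end{document}
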